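\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator*{\res}{res}

\title{\bf Cohomological field theories, KP tau-functions and rational one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all semisimple cohomological field theories, of any rank, whose partition function becomes a KP tau-function after a nondegenerate linear change of variables independent of the genus parameter. They are exactly the theories whose Givental matrix comes from a rational one-form on the sphere. We also determine the possible changes of variables. In rank one, the Calabi--Yau triple Hodge classes, multiplied by exponentials of kappa classes, are the only examples, and each resulting tau-function is connected with the Kontsevich--Witten tau-function by the Heisenberg--Virasoro group.
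\end{abstract}

{\small\bf MSC 2020: 37K10, 14H10, 14N35, 81R10.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Several generating functions of intersection numbers on the moduli spaces of curves turn into KP tau-functions when their variables are replaced by linear combinations of the KP times. Kazarian \cite{Kaz} found such a substitution for linear Hodge integrals. Alexandrov \cite{A14} connected the resulting tau-function with the Kontsevich--Witten tau-function,
\begin{equation}\label{old}
\tau_{KW}=C(u)\,\widehat G_+\,\tau_{Hodge},
\end{equation}
by an element $\widehat G_+$ of the Virasoro group, and deduced Heisenberg--Virasoro constraints for $\tau_{Hodge}$. Liu and Wang \cite{LW} obtained an exact connection formula, and Wang \cite{W} proved that $C(u)=1$.

The list of examples has since grown considerably. It includes triple Hodge integrals with the Calabi--Yau condition \cite{A20}, cohomological field theories (CohFTs) of Hurwitz type \cite{Kra}, and every topological recursion on a rational spectral curve \cite{ABDKS2}. Reduced multi-component hierarchies for the Hurwitz spaces of rational functions are constructed in \cite{CLS}.

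Here we prove the converse, in every rank. Let $\Omega$ be a semisimple CohFT of rank $N$, with partition function $Z_\Omega$ and Givental matrix $R$. Consider an arbitrary linear substitution ${\bf T}({\bf t})$ which keeps the $N$ primary variables independent, and an arbitrary quadratic form $Q$, both independent of $\hbar$. We show that
\begin{equation}\label{intro1}
\tau({\bf t})=e^{Q({\bf t})}Z_\Omega({\bf T}({\bf t}))
\end{equation}
is a KP tau-function for some such choice if and only if
\begin{equation}\label{intro2}
\bigl(R(\psi)^{-1}\bigr)^{ba}=\frac{1}{\sqrt{2\pi\psi}}\int_{p_b}\xi^a_0\;e^{-(x-x(p_b))/\psi}\,dx
\end{equation}
for a rational one-form $dx$ on $\PP^1$ with exactly $N$ zeros $p_1,\dots,p_N$, all simple. The integral is a formal Gaussian integral at $p_b$, and $\xi_0^a$ is a normalized rational function with a single simple pole at $p_a$. Up to M\"obius transformations these one-forms depend on $2N$ parameters, whereas the Givental group is infinite-dimensional. We also show that the substitution must be of Kazarian's type, and that $\tau$ must be obtained from $N$ Kontsevich--Witten tau-functions by an explicit operator generalizing (\ref{old}).

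The ``if'' part follows from \cite{Eyn,DOSS,ABDKS2}; our contribution is the ``only if'' part. Two partial converses were known. In rank one, Alexandrov \cite{A20} found the Givental operators which coincide with Heisenberg--Virasoro operators. This left open whether other theories could be KP integrable for another reason. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS1} proved that KP integrability of the differentials of topological recursion forces the spectral curve to be rational. There the curve, and with it the change of variables, is given in advance. We assume neither a symmetry operator nor a spectral curve. In rank one our result also complements that of Blot, Carlet, Makris and Shadrin \cite{BCMS}, who characterize the same Hodge classes by the constancy of the Dubrovin--Zhang Poisson bracket.

The Hodge classes are invisible in genus zero, so the proof has to use all genera. We first use the Fay identity to construct $N$ local coordinates on the sphere that reproduce $\tau$. We then describe all quadratic operators annihilating $\tau$, which identifies the string operator of $\Omega$ with a collection of local vector fields. Finally, we glue these fields into one rational vector field $\p/\p x$.

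Section \ref{S1} collects the tools. Section \ref{S2} contains the classification theorem, its proof and applications. In Section \ref{S3} we comment on the hypotheses.

\section{KP hierarchy and Givental operators}\label{S1}

\subsection{Fay identity}

Let
\[
\nabla(z)=\sum_{m\ge1}\frac{z^{-m}}{m}\frac{\p}{\p t_m},\qquad \nabla_i=\nabla(z_i),\qquad \Delta_i=e^{\nabla_i}-1 .
\]
A formal series $e^F$ is a KP tau-function if and only if it satisfies the differential Fay identity \cite{TT}
\begin{equation}\label{Fay}
(z_1-z_2)\left(e^{\Delta_1\Delta_2F}-1\right)+(\Delta_1-\Delta_2)\,\p_{t_1}F=0 .
\end{equation}
Constant and linear terms of $F$ do not enter this identity. Linear and quadratic forms in ${\bf t}$ may be infinite sums. We identify a linear form $\ell$ with its \emph{symbol} $\nabla(z)\ell\in z^{-1}\C[[z^{-1}]]$.

A quadratic term can be removed by passing to an equivalent hierarchy. This is well known, cf.\ \cite{A14,ABDKS1}.

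\begin{lemma}\label{LQ}
Let $e^{Q+F}$ be a tau-function, where $Q$ is a quadratic form over $\C$ and $F=O(\hbar)$. Put $P(z)=z-\nabla(z)\p_{t_1}Q$, and define new times by $\widetilde\nabla(P(z))=\nabla(z)$. Then $e^F$ is a tau-function in the new times.
\end{lemma}

\begin{proof}
At order $\hbar^0$, (\ref{Fay}) gives $(z_1-z_2)e^{\nabla_1\nabla_2Q}=P(z_1)-P(z_2)$. The full identity therefore reads
\[
(P(z_1)-P(z_2))\left(e^{\Delta_1\Delta_2F}-1\right)+(\Delta_1-\Delta_2)\,\p_{t_1}F=0 .
\]
Since $P(z)=z+O(z^{-1})$, the change of times is invertible and $\p_{\tilde t_1}=\p_{t_1}$.
\end{proof}

We shall work with series
\begin{equation}\label{top}
F=\sum_{2g-2+n>0}\hbar^{2g-2+n}F_{g,n},
\end{equation}
where $F_{g,n}$ is homogeneous of degree $n$. We order the pairs $(g,n)$ with $n\ge2$ lexicographically, first by $g$ and then by $n$. For $f\in z^{-1}\C[[z^{-1}]]$ put
\begin{equation}
\Gamma_f(z_1,z_2)=-\frac{f(z_1)-f(z_2)}{z_1-z_2}.
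\end{equation}

\begin{lemma}\label{Llin}
Let $F$ and $F'$ be solutions of (\ref{Fay}) of the form (\ref{top}) which agree at all pairs preceding $(g,n)$, $n\ge 2$. Then $\delta=F_{g,n}-F'_{g,n}$ satisfies
\begin{equation}\label{lin}
\nabla_1\nabla_2\,\delta=\Gamma_f,\qquad f=\nabla(z)\p_{t_1}\delta .
\end{equation}
\end{lemma}

\begin{proof}
Take the terms of (\ref{Fay}) of order $\hbar^{2g-2+n}$ and degree $n-2$ in ${\bf t}$. Each is a product of derivatives, of orders $j_i\ge2$, of some $F_{g_i,n_i}$, with
\[
\sum_i(n_i-j_i)=n-2,\qquad \sum_i(2g_i-2+j_i)=2g .
\]
So $g_i\le g$. If one $g_i$ equals $g$, then all derivatives have order two, and every other factor has genus zero and positive degree. Then $n_i<n$ unless there is only one factor. Hence all terms cancel in the difference, except for $(z_1-z_2)\nabla_1\nabla_2\delta+(\nabla_1-\nabla_2)\p_{t_1}\delta$.
\end{proof}

\subsection{Givental formula}

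The Kontsevich--Witten partition function is
\[
Z_{KW}({\bf q};\hbar)=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_{\Mbar_{g,n}}\prod_{i=1}^n\sum_{k\ge0}q_k\psi_i^k .
\]
Fix $\theta_1,\dots,\theta_N\in\C^*$, and put $\cZ({\bf q})=\prod_aZ_{KW}({\bf q}^a;\theta_a\hbar)$ and $\p^a_k=\p/\p q^a_k$. For complex numbers $V^{ab}_{kl}=V^{ba}_{lk}$ and shifts
\[
s^a_k=\sum_{h\ge0}\hbar^{2h-1}s^a_{k,h},\qquad s^a_{0,0}=s^a_{1,0}=0,
\]
we define
\begin{equation}\label{ZV}
Z[V,s]({\bf q})=\exp\Bigl(\frac12\sum V^{ab}_{kl}\p^a_k\p^b_l\Bigr)\,\cZ({\bf q}+s).
\end{equation}
Its logarithm is a sum over connected graphs. It has the form (\ref{top}), with polynomials $F_{g,n}$.

Assign the \emph{weight} $2k+1$ to $q^a_k$, the weight $-2k-1$ to $\p_k^a$, and the weight $-3$ to $\hbar$. By the dimension constraint, $\cZ$ has weight zero. Both $V$ and $s$ lower the weight, so $Z[V,s]-\cZ$ contains only terms of negative weight. In particular, for $k\ge0$,
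\begin{equation}\label{g0}
\p^a_kF_{0,n}=0\quad(n<k+3),\qquad \p^a_kF_{0,k+3}=\theta_a^{k+1}\frac{(q^a_0)^{k+2}}{(k+2)!}.
\end{equation}

The partition function of a CohFT $\Omega$ is
\[
Z_\Omega({\bf T})=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{a_i,k_i}\int_{\Mbar_{g,n}}\Omega_{g,n}(a_1,\dots,a_n)\prod_{i=1}^n\psi_i^{k_i}T^{a_i}_{k_i}.
\]
If $\Omega$ is semisimple, we use the basis of normalized idempotents. By the Givental--Teleman classification \cite{Giv,Tel}, $\Omega$ is given by numbers $\theta_a$, a shift $s$ with $s_{k,h}=0$ for $h\geq1$, and a matrix series $R(\psi)=1+R_1\psi+\cdots$ with $R(\psi)R(-\psi)^{t}=1$. Write $A=R^{-1}=\sum A_j\psi^j$. Then
\begin{gather}
Z_\Omega({\bf T})=Z[V^R,s]({\bf q}),\qquad q^a_k=\sum_{b,j}A^{ab}_jT^b_{k-j},\label{GT}\\
\sum_{k,l}V^R_{kl}\,\psi^k\psi'^l=\frac{1-A(\psi)A(\psi')^t}{\psi+\psi'}.\label{VR}
\end{gather}
We do not require a flat unit, so $s$ need not be related to $R$.

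Let $H$ be the space of linear combinations of finitely many $q^a_k$ and arbitrarily many $\p^a_k$. We identify it with the space of $N$-tuples of odd Laurent series in $\zeta_1,\dots,\zeta_N$:
\begin{equation}\label{dict}
q^a_k\leftrightarrow\frac{(2k-1)!!}{\zeta_a^{2k+1}},\qquad \p^a_k\leftrightarrow\frac{\zeta_a^{2k+1}}{(2k+1)!!}.
\end{equation}
Put $x_a=\zeta_a^2/2$, and let $D$ act on the $a$-th component as $-\p/\p x_a$. The elements $e^a_k=q^a_k$ and $e^a_{-k-1}=(-1)^{k+1}\p^a_k$, $k\ge0$, satisfy $De^a_m=e^a_{m+1}$ for all $m\in\mathbb Z$. Moving an element of $H$ to the right through the exponential in (\ref{ZV}) replaces it by its image under
\[
\iota_V:\quad q^a_k\mapsto q^a_k-\sum_{b,l}V^{ab}_{kl}\p^b_l,\qquad \p^a_k\mapsto\p^a_k .
\]
The next lemma restates the factorization property of \cite{Eyn,DOSS}.

\begin{lemma}\label{LR}
The span of the $\iota_V(q^a_k)$ is $D$-invariant if and only if $V=V^R$ for some $R$. In that case $A_{k+1}=-V_{k0}$. If $e^a_m[{\bf T}]$ denotes the analogue of $e^a_m$ for the variables ${\bf T}$ of (\ref{GT}), then
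\begin{equation}\label{iotaR}
\iota_V\bigl(e^a_m[{\bf T}]\bigr)=\sum_{b,j}(-1)^jA^{ba}_j\,e^b_{m-j}.
\end{equation}
In particular, $D\,\iota_V(T^a_k)=\iota_V(T^a_{k+1})$.
\end{lemma}

\begin{proof}
In matrix notation,
\[
D\,\iota_V(q_k)=q_{k+1}+V_{k0}q_0+\sum_lV_{k,l+1}\p_l .
\]
This lies in the span only if it equals $\iota_V(q_{k+1}+V_{k0}q_0)$. So invariance is equivalent to
\[
V_{k,l+1}+V_{k+1,l}=-V_{k0}V_{l0}^t ,
\]
which is (\ref{VR}) with $A_{k+1}=-V_{k0}$. Clearing the denominator in (\ref{VR}) and putting $\psi'=-\psi$ gives the symplectic condition.

From $D\iota_V(q_k)=\iota_V(q_{k+1}-A_{k+1}q_0)$ we get $D\iota_V(T_k)=\iota_V(T_{k+1})$ by induction on $k$. Formula (\ref{iotaR}) for $m=0$ is the definition of $\iota_V(q_0)$, and for $m>0$ it follows by applying $D$. For $m<0$ it is the chain rule.
\end{proof}

\subsection{Virasoro constraints}

The function $\cZ$ is annihilated by the Virasoro operators \cite{Wit,Kon,Giv}
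\begin{equation}
L^a_n=\ell^a_n-\frac{(2n+3)!!}{2^{n+1}\theta_a\hbar}\,\p^a_{n+1}+\frac{\delta_{n,0}}{16},\qquad n\ge-1 .
\end{equation}
Here $\ell^a_n$ is the normally ordered quadratic operator whose commutator action on $H$ is the vector field $-x_a^{n+1}\p/\p x_a$ on the $a$-th component and zero on the others. For instance, $\ell^a_{-1}=\sum_kq^a_{k+1}\p^a_k+\frac12(q^a_0)^2$. The operator $L^a_n$ has weight $-2n$, and $[L^a_m,L^b_n]=\delta_{ab}(m-n)L^a_{m+n}$.

We need to know that there are no other quadratic constraints. Let $\fq$ be the space of operators $X=X_2+X_1+X_0$ with the following properties:
\begin{itemize}
\item $X_2$ is a combination of the monomials $qq$, $q\p$, $\p\p$ with coefficients in $\C$;
\item $X_1$ is a combination of the $q^a_k$ and $\p^a_k$ with coefficients in $\hbar^{-1}\C[[\hbar]]$, and $X_0\in\C((\hbar))$;
\item the sums may be infinite, but the weights of their terms are bounded above.
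\end{itemize}
The quadratic part $X_2$ is determined by its commutator action on $H$.

\begin{lemma}\label{Lstab}
A weight-homogeneous $X\in\fq$ with $X\cZ=0$ is a $\C$-linear combination of the $L^a_n$.
\end{lemma}

\begin{proof}
Let $d$ be the weight of $X$.

\emph{Step 1: if $X_2=0$, then $X=0$.} The derivative terms of $X$ form a finite sum $\sum b^a_k\hbar^{j_k}\p^a_k$, with $2k+1+3j_k=-d$. Applied to $\log\cZ$, this sum gives an affine function of ${\bf q}$. Suppose $k$ is the largest index with some $b^a_k\neq0$, so that $j_k$ is the smallest exponent. By (\ref{g0}), the coefficient of $\hbar^{j_k+k+1}(q^a_0)^{k+2}$ in the result is $b^a_k\theta_a^{k+1}/(k+2)!$, a contradiction. So $X$ is multiplication by a function, and hence vanishes. This settles all odd $d$.

\emph{Step 2: even $d\ge2$.} There are no terms $\p\p$. The only possible derivative terms in $X_1$ are $\hbar^{-1}\p^a_0$, for $d=2$, and we remove them by subtracting multiples of $L^a_{-1}$. The equation $X\cZ=0$ becomes
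\[
B({\bf q})+\sum r^{ab}_k\,q^a_{k+d/2}\,\p^b_k\log\cZ=\text{an affine function},
\]
where $B$ is a quadratic form. The order $\hbar^0$ gives $B=0$. Suppose $k$ is the smallest index with $r_k\ne0$. By (\ref{g0}), the terms of order $\hbar^{k+1}$ and degree $k+3$ are
\[
\sum_{a,b}r^{ab}_k\,\theta_b^{k+1}\,q^a_{k+d/2}\frac{(q^b_0)^{k+2}}{(k+2)!}\neq0,
\]
a contradiction. So $X_2=0$, and Step 1 applies.

\emph{Step 3: $d=-2n\le0$.} We use induction on $n$. Put $L_{-1}=\sum_aL^a_{-1}$. The commutator $[L_{-1},X]$ lies in $\fq$, has weight $d+2$ and annihilates $\cZ$. It is therefore a combination of the $L^a_{n-1}$. Since $[L_{-1},L^a_n]=-(n+1)L^a_{n-1}$, we may subtract a combination of the $L_n^a$ from $X$ and assume that $[L_{-1},X]=0$.

The action of $X_2$ on $H$ now commutes with $D$. By homogeneity it equals $rD^{-n}$ for a constant matrix $r$. Let $E_a$ be the projector on the $a$-th component. The quadratic part of $[L^a_{-1},X]$ acts as $[E_a,r]D^{1-n}$, and by induction it preserves each component of $H$. Hence $r$ is diagonal.

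The action of a quadratic operator is skew-adjoint for the commutator pairing on $H$. As $D$ is skew-adjoint, $D^{-n}$ is self-adjoint for even $n$. In that case $r=0$, and Step 1 applies.

For odd $n$ consider
\[
W^a_n=\frac{\p^a_{n+1}}{\theta_a\hbar}-\sum_kq^a_k\p^a_{k+n}+\frac12\sum_{i+j=n-1}(-1)^i\p^a_i\p^a_j .
\]
Its quadratic part acts as $-E_aD^{-n}$. Both $W_n^a$ and $L_{-1}$ are obtained from their quadratic parts by the shift $q^b_1\mapsto q^b_1-(\theta_b\hbar)^{-1}$, so their commutator is a constant. Thus $Y=X+\sum r_{aa}W^a_n$ has no quadratic part and commutes with $L_{-1}$ up to a constant. Since $D$ is injective, $Y$ is a constant. Consequently $\sum r_{aa}\cZ^{-1}W^a_n\cZ$ does not depend on ${\bf q}$.

By Mumford's formula, $\cZ^{-1}W^a_n\cZ$ is a nonzero multiple of the generating function, in the variables ${\bf q}^a$, of the integrals of $\psi$-classes against $\mathrm{ch}_n$ of the Hodge bundle \cite{FP}. Write $n=2g-1$. Then $(2g-1)!\,\mathrm{ch}_{n}=(-1)^{g-1}\lambda_g\lambda_{g-1}$, and \cite{Fab}
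\[
\int_{\Mbar_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}=\frac{|B_{2g}|}{2^{2g-1}(2g-1)!!\,2g}\ne0 .
\]
So $\cZ^{-1}W^a_n\cZ$ contains a nonzero multiple of $q^a_{g-1}$. Therefore $r=0$, and Step 1 applies again.
\end{proof}

Let $L^a_n[V,s]\in\fq$ be obtained from $L^a_n$ by the shift ${\bf q}\mapsto{\bf q}+s$ and conjugation by the exponential in (\ref{ZV}). It annihilates $Z[V,s]$, and its component of highest weight is $L^a_n$.

\begin{proposition}\label{Pstab}
If $X\in\fq$ annihilates $Z[V,s]$, then $X=\sum_{a}\sum_{n\ge-1}c^a_nL^a_n[V,s]$ with $c^a_n\in\C$. In particular,
\begin{equation}\label{vf}
\iota_V\circ\mathrm{ad}\,X_2\circ\iota_V^{-1}=-(v_1,\dots,v_N),\qquad v_a=\sum_{n\ge-1}c^a_n\,x_a^{n+1}\frac{\p}{\p x_a}.
\end{equation}
\end{proposition}

\begin{proof}
The highest weight component of $X$ annihilates $\cZ$, so it is a combination of the $L^a_n$ by Lemma \ref{Lstab}. Subtracting the same combination of the $L^a_n[V,s]$ lowers the highest weight of $X$. Now iterate.
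\end{proof}

\subsection{Local coordinates on the sphere}\label{Sloc}

Let $p_1,\dots,p_N\in\C$ be distinct points. From now on $\zeta_a$ is a formal local coordinate at $p_a$, and $\sigma_a$ is the involution $\zeta_a\mapsto-\zeta_a$. Let $\xi^a_k(z)$ be the principal part of $(2k-1)!!\,\zeta_a^{-2k-1}$ at $p_a$. It is a rational function vanishing at infinity. Put
\[
U_K=\mathrm{span}\{\xi^a_k:k\le K\},\qquad U_{-1}=0,\qquad U=\bigcup_KU_K .
\]
Thus $U+\C$ consists of the rational functions with poles only at the $p_a$, whose $\sigma_a$-even parts are regular.

Let $[\varphi]_b$ denote the $\sigma_b$-odd part of the expansion of $\varphi$ at $p_b$. Define $V^\zeta$ by
\begin{equation}\label{Vzeta}
[\xi^a_k]_b=\delta_{ab}\frac{(2k-1)!!}{\zeta_a^{2k+1}}-\sum_l(V^\zeta)^{ab}_{kl}\,\frac{\zeta_b^{2l+1}}{(2l+1)!!}.
\end{equation}
In terms of (\ref{dict}), this says that $\iota_{V^\zeta}(q^a_k)$ is the collection of the odd parts of $\xi^a_k$. By the Cauchy formula, $(V^\zeta)^{ab}_{kl}$ is $(2k-1)!!(2l-1)!!$ times the coefficient of $\zeta_a^{2k}\zeta_b'^{\,2l}d\zeta_ad\zeta_b'$ in the regular part of $dz\,dz'/(z-z')^2$. In particular, $V^\zeta$ is symmetric.

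\begin{proposition}[\cite{Eyn,DOSS,ABDKS2}]\label{PKP}
Substitute for $q^a_k$ the linear form with symbol $\xi^a_k$. Then $Z[V^\zeta,s]$ is a KP tau-function, for all $\theta_a$ and $s$.
\end{proposition}

\begin{proof}
We explain how this follows from the cited results. Suppose first that $s_{k,h}=0$ for $h\ge1$. By \cite{Eyn,DOSS}, the graph sum (\ref{ZV}) computes the topological recursion on $\PP^1$ with kernel $dz\,dz'/(z-z')^2$ and local data
\[
x=\frac{\zeta_a^2}2,\qquad y=\frac{\zeta_a}{\theta_a}-\sum_{k\ge2}s^a_{k,0}\frac{\zeta_a^{2k-1}}{(2k-1)!!}.
\]
Namely, its differentials are $d_1\cdots d_n\nabla_1\cdots\nabla_nF_{g,n}$, up to a constant rescaling of $\hbar$. Theorem 4.1 of \cite{ABDKS2} states that such differentials are KP integrable for arbitrary local $x$ and $y$, provided that $dx$ has a simple zero and $dy\ne0$ at each $p_a$. Each $F_{g,n}$ depends on finitely many Taylor coefficients of the data, so formal coordinates are allowed.

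The $\xi^a_k$ are linearly independent. Hence (\ref{Fay}) holds as an identity with constant coefficients in the variables ${\bf q}$. It is preserved by every translation of ${\bf q}$ of order $O(\hbar)$, which gives the general $s$.
\end{proof}

\section{Classification of KP integrable theories}\label{S2}

\subsection{Rational one-forms and the main theorem}

Let $dx$ be a rational one-form on $\PP^1$ with exactly $N$ zeros $p_1,\dots,p_N$, all simple. Its poles are arbitrary. Choose an affine coordinate $z$ in which all $p_a$ are finite, and local coordinates with $dx=\zeta_ad\zeta_a$. We define $R^{dx}=A^{-1}$ by
\begin{equation}\label{Rdx}
[\xi^a_0]_b=\sum_{j\ge0}A^{ba}_j\,\frac{\zeta_b^{2j-1}}{(2j-1)!!}.
\end{equation}
This is formula (\ref{intro2}), and it does not depend on $z$. The signs of the $\zeta_a$ correspond to the signs of the normalized idempotents, and we regard them as part of the data.

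We call $\Omega$ \emph{KP integrable} if $e^{Q({\bf t})}Z_\Omega({\bf T}({\bf t}))$ is a KP tau-function, identically in $\hbar$, for some quadratic form $Q$ and linear forms $T^a_k({\bf t})$ over $\C$ such that $T^1_0({\bf t}),\dots,T^N_0({\bf t})$ are linearly independent. Nothing is assumed about $T^a_k({\bf t})$ for $k\ge1$.

\begin{theorem}\label{Main}
Let $\Omega$ be a semisimple CohFT of rank $N$, with Givental data $(\theta,s,R)$.
\begin{enumerate}
\item[(i)] $\Omega$ is KP integrable if and only if $R=R^{dx}$ for a rational one-form $dx$ on $\PP^1$ with exactly $N$ zeros, all simple. There is no condition on $\theta$ and $s$.
\item[(ii)] Take any substitution that makes $\Omega$ KP integrable, and pass to the times of Lemma \ref{LQ}. Then $dx$ can be chosen so that, up to additive constants,
\begin{equation}\label{subst}
\nabla(z)T^a_k=\Bigl(-\frac{\p}{\p x}\Bigr)^k\xi^a_0(z).
\end{equation}
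The tau-function is
\begin{equation}\label{rel}
\tau({\bf t})=\exp\Bigl(\frac12\sum(V^\zeta)^{ab}_{kl}\p^a_k\p^b_l\Bigr)\prod_{a=1}^NZ_{KW}({\bf q}^a+s^a;\theta_a\hbar)\,\Big|_{\nabla(z)q^a_k=\xi^a_k(z)} .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section \ref{Sproof}, after three preparatory steps.

\subsection{Solutions of the linearized equation}

\begin{lemma}\label{LG}
Let $U$ be as in Section \ref{Sloc}, and let $f,\chi\in z^{-1}\C[[z^{-1}]]$. Suppose that
\begin{equation}\label{GG}
\Gamma_f=\chi\otimes\xi^a_0+\xi^a_0\otimes\chi+G,\qquad G\in U_K\otimes U_K,
\end{equation}
for some $a$ and $K\ge0$. Then $\chi\in\C(z-p_a)^{-2}+U_K$. If $\chi=0$, then $\Gamma_f$ is a combination of the $\xi^b_0\otimes\xi^b_0$.
\end{lemma}

\begin{proof}
The coefficient of $z_2^{-j}$ in $\Gamma_f$ is the part of $z_1^{j-1}f(z_1)$ with negative powers. By (\ref{GG}) these coefficients are linearly dependent, so $f$ is rational. The coefficient of $z_2^{-1}$ then shows that $\chi$ is rational. We expand $f$ in partial fractions and use
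\begin{equation}\label{pf}
\Gamma_{(z-w)^{-m}}=\sum_{i+j=m+1,\ i,j\ge1}(z_1-w)^{-i}(z_2-w)^{-j}.
\end{equation}

If a linear functional $\lambda$ vanishes on $U$, then applying it to the first argument of (\ref{GG}) gives $\lambda(\chi)\,\xi^a_0$. For $w\notin\{p_b\}$, take $\lambda(\varphi)=\res_w\varphi\,dz$. By (\ref{pf}) the result is the principal part of $f$ at $w$, which must therefore vanish.

Next take $\lambda(\varphi)=\res_{p_b}\varphi\,\zeta_bd\zeta_b$. It vanishes on $U$, but not on $(z-p_b)^{-2}$. If $f$ has a pole of order $m\ge2$ at $p_b$, the result has a pole of order exactly $m-1$ at $p_b$. This is possible only if $b=a$, $m=2$ and $\chi\ne0$.

Thus $f$ is a combination of the $\xi^b_0$ and of $(z-p_a)^{-2}$, and the last term is absent if $\chi=0$. This proves the second claim. For the first, insert (\ref{pf}) into (\ref{GG}) and reduce the first tensor factor modulo $U_K$.
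\end{proof}

\subsection{Reconstruction of the change of variables}

In this subsection $Z_\Omega({\bf T}({\bf t}))=e^F$ is a tau-function, and the forms $T^a_0$ are independent. Let $\varphi^a_k$ be the symbol of the form $q^a_k({\bf t})$ given by (\ref{GT}).

For any points $p_a$, coordinates $\zeta_a$ and shift $s'$, let $e^{F'}=Z[V^\zeta,s']({\bf q}')$ be the tau-function of Proposition \ref{PKP}, with the same $\theta_a$ as $\Omega$. The symbol of $q'^a_k$ is $\xi^a_k$. For $0\le K\le\infty$ consider the condition
\[
(\mathrm H_K)\qquad \varphi^a_k-\xi^a_k\in U_{k-1}\quad\text{for all $a$ and all integers $0\le k\le K$}.
\]

\begin{lemma}\label{Lmatch}
If $(\mathrm H_K)$ holds, one can choose $s'$ so that $F_{0,n}=F'_{0,n}$ for $n\le K+3$. If $(\mathrm H_\infty)$ holds, one can choose $s'$ so that $F_{g,n}=F'_{g,n}$ for all $g$ and all $n\ge2$.
\end{lemma}

\begin{proof}
We have $F_{0,3}=F'_{0,3}=\sum\theta_a(q^a_0)^3/6$. Proceed in the lexicographic order, and suppose that the two series agree before $(g,n)$.

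By the hypothesis and (\ref{g0}), $\delta=F_{g,n}-F'_{g,n}$ is a polynomial in the independent forms ${\bf q}'$. Evaluate (\ref{lin}) at any point ${\bf t}$ with finitely many nonzero coordinates. By Lemma \ref{LG} with $\chi=0$, all second derivatives of $\delta$ vanish, except possibly those taken twice in the same variable $q'^b_0$. Hence $\delta=\sum_b\gamma_b\,(q'^b_0)^n$.

The derivative of $F'$ in $s'^b_{k,h}$ is $\hbar^{2h-1}\p F'/\p q'^b_k$. By (\ref{g0}), this parameter does not affect the pairs preceding $(h,k+2)$, and
\[
\frac{\p F'_{h,k+2}}{\p s'^b_{k,h}}=\theta_b^{k+1}\frac{(q'^b_0)^{k+2}}{(k+2)!}.
\]
So a choice of the $s'^b_{n-2,g}$ removes $\delta$ and preserves all earlier equalities. These parameters are free, since $n-2\ge2$ when $g=0$.
\end{proof}

\begin{proposition}\label{Pcoord}
There are distinct points $p_a$ and formal coordinates $\zeta_a$ for which $(\mathrm H_\infty)$ holds.
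\end{proposition}

\begin{proof}
Compare $F$ with the zero solution. By Lemma \ref{Llin}, $F_{0,3}$ satisfies (\ref{lin}). Let $c_a$ be the coefficient of $z^{-1}$ in $\varphi^a_0$. Since the forms $q^a_0=T^a_0$ are independent, we get
\[
(z_1-z_2)\,\varphi^a_0(z_1)\varphi^a_0(z_2)=-c_a\bigl(\varphi^a_0(z_1)-\varphi^a_0(z_2)\bigr)
\]
for each $a$. Therefore $c_a\ne0$, and $c_a/\varphi_0^a(z)-z$ is a constant. That is, $\varphi^a_0=c_a/(z-p_a)$. The points $p_a$ are distinct by independence, and the coordinates $\zeta_a=(z-p_a)/c_a$ satisfy $(\mathrm H_0)$.

Suppose that $(\mathrm H_{K-1})$ holds for some $K\ge1$, and choose $s'$ by Lemma \ref{Lmatch}. Then $\delta=F_{0,K+3}-F'_{0,K+3}$ satisfies (\ref{lin}). By (\ref{g0}),
\[
\delta=\sum_b\theta_b^{K+1}(q^b_K-q'^b_K)\frac{(q'^b_0)^{K+2}}{(K+2)!}+\bigl(\text{a polynomial in the }q'^b_j,\ j<K\bigr).
\]
Fix $a$, and evaluate $\nabla_1\nabla_2\delta$ at a point where $q'^b_j=\delta_{ab}\delta_{j0}$ for all $j<K$. The result has the form (\ref{GG}), with $G\in U_{K-1}\otimes U_{K-1}$ and with $\chi$ a nonzero multiple of $\varphi^a_K-\xi^a_K$. Lemma \ref{LG} gives
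\[
\varphi^a_K-\xi^a_K\in\beta_a(z-p_a)^{-2}+U_{K-1}
\]
for some $\beta_a\in\C$.

Replace $\zeta_a$ by $\zeta_a+\varepsilon_a\zeta_a^{2K}$. This does not change $\xi^a_k$ for $k<K$. Modulo $U_{K-1}$, it adds $-(2K+1)!!\,\varepsilon_ac_a^2(z-p_a)^{-2}$ to $\xi^a_K$. A suitable choice of the $\varepsilon_a$ therefore gives $(\mathrm H_K)$. The successive corrections have increasing order, so they converge to formal coordinates.
\end{proof}

\subsection{From local to global vector fields}

The use of two test functions in the next proof follows the idea of the rank one computation in \cite{A20}.

\begin{lemma}\label{Lglob}
For each $b$, let $v_b$ be a $\sigma_b$-invariant formal vector field with a simple pole at $p_b$. Suppose that for each $\varphi\in U$ there is $\varphi^+\in U$ such that $v_b\varphi+\varphi^+$ is regular and $\sigma_b$-invariant at every $p_b$. Then the $v_b$ are the expansions of one rational vector field on $\PP^1$, whose only poles are the $p_b$.
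\end{lemma}

\begin{proof}
Choose a M\"obius coordinate $y_a$ with $y_a=\zeta_a+O(\zeta_a^3)$. Up to scale, it is the only M\"obius coordinate vanishing at $p_a$ whose expansion has no term $\zeta_a^2$. Both $y_a^{-1}$ and $y_a^{-3}$ belong to $U+\C$. Let $\rho_a$ be the global involution $y_a\mapsto-y_a$. By uniqueness of $y_a$, if $\sigma_a$ is the germ of a M\"obius involution, then that involution is $\rho_a$.

Consider the rational vector fields which have poles only at the $p_b$ and differ from each $v_b$ by a regular field. They form an affine space over the fields $(\alpha+\beta y_a+\gamma y_a^2)\p_{y_a}$. Exactly one of them, call it $u_a$, satisfies $v_a-u_a=O(y_a^3)\p_{y_a}$. We claim that for all $a$ and $b$
\begin{equation}\label{dich}
v_b\ne u_a\quad\Longrightarrow\quad\sigma_b=\rho_a\ \text{ and $v_b-u_a$ changes sign under $\rho_a$}.
\end{equation}

Take $\varphi=y_a^{-1}$. The series $(v_b-u_a)\varphi$ is regular at every $p_b$. So the rational function $u_a\varphi+\varphi^+$ has no poles, and is constant. It follows that $(v_b-u_a)\varphi$ is $\sigma_b$-invariant for every $b$. For $b=a$ this series vanishes at $p_a$. Being invariant, it vanishes to second order, so $v_a-u_a=O(y_a^4)\p_{y_a}$. The same argument therefore applies to $\varphi=y_a^{-3}$.

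Write $v_b-u_a=w\,\p_{y_a}$. We have shown that $wy_a^{-2}$ and $wy_a^{-4}$ are $\sigma_b$-invariant. If $w\ne0$, their ratio $y_a^2$ is invariant. As $\sigma_b$ is not the identity, it sends $y_a$ to $-y_a$. Then $w$ is even in $y_a$, and (\ref{dich}) follows.

If $v_b=u_a$ for all $a$ and $b$, the lemma is proved. Otherwise, by (\ref{dich}), some $\sigma_b$ is a M\"obius involution $\rho=\rho_b$. We show that $v_c=u_b$ for all $c$. Suppose that $v_c\ne u_b$, so that $\sigma_c=\rho$.

Assume first that $\rho$ does not fix some $p_d$. Then $\sigma_d\ne\rho$, so $v_d=u_b$ by (\ref{dich}), and hence $u_d=u_b$. Now $v_c\ne u_d$ gives $\rho_d=\sigma_c=\rho$. This is impossible, because $\rho_d$ fixes $p_d$.

Assume next that $\rho$ fixes all the $p_d$. In the coordinate $y=y_b$, the poles of $u_b$ are simple and lie in $\{0,\infty\}$, so
\[
u_b=(\epsilon\,y^{-1}+\alpha+\beta y+\gamma y^2+\epsilon'y^3)\,\p_y .
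\]
This field agrees with the invariant field $v_b$ up to $O(y^3)\p_y$. Hence $\alpha=\gamma=0$, and $u_b$ is invariant. So $v_c-u_b$ is invariant. By (\ref{dich}) it also changes sign, and therefore vanishes, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Sproof}

\emph{Sufficiency.} Let $dx$ be as in the theorem, and put $v=\p/\p x$. This rational vector field has poles only at the $p_a$. It commutes with $\sigma_a$ and maps regular even series to regular even series. Hence it preserves $U+\C$, and on odd parts $-v$ acts as $D$.

By (\ref{Vzeta}) and Lemma \ref{LR}, we have $V^\zeta=V^R$ for some $R$. Comparison of (\ref{Vzeta}) with (\ref{Rdx}) gives $R=R^{dx}$. The last assertion of Lemma \ref{LR} shows that the substitution $\nabla(z)q^a_k=\xi^a_k$ is (\ref{subst}). Now (\ref{GT}) gives (\ref{rel}), which is a tau-function by Proposition \ref{PKP}.

\medskip
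\emph{Necessity.} By Lemma \ref{LQ} we may assume that $Q=0$. Write $\iota=\iota_{V^R}$.

\emph{Step 1: transfer of the constraints.} Choose $p_a$ and $\zeta_a$ satisfying $(\mathrm H_\infty)$, by Proposition \ref{Pcoord}. Then ${\bf T}$, ${\bf q}$ and ${\bf q}'$ are three bases of $U$, which differ by terms of lower weight. By Lemma \ref{Lmatch},
\begin{equation}\label{cmp}
Z[V^R,s]({\bf q})=e^{\ell}\,Z[V^\zeta,s']({\bf q}'),
\end{equation}
where $\ell$ is an affine function of order $O(\hbar)$ whose terms have weight at most zero.

The changes of basis preserve $\fq$. Conjugation by $e^\ell$ preserves $\fq$ and does not change quadratic parts. Let $\iota'=\iota_{V^\zeta}$, taken in the variables ${\bf q}'$. Proposition \ref{Pstab} gives the following statement.
\begin{quote}
$(*)$ If $X\in\fq$ annihilates $Z_\Omega$, then $\iota'\circ\mathrm{ad}\,X_2\circ\iota'^{-1}$ is a collection of vector fields of the form (\ref{vf}).
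\end{quote}

\emph{Step 2: the one-form.} Apply $(*)$ to the string operator $X=\sum_aL^a_{-1}[V^R,s]$. Here $\mathrm{ad}\,X_2=\iota^{-1}D\iota$. By Lemma \ref{LR}, this map preserves $U$ and sends $T^a_k$ to $T^a_{k+1}$. We denote its restriction to $U$ by $\varphi\mapsto\varphi^+$.

The quadratic terms of weight two in $X$ show that the fields (\ref{vf}) are $v_b=(1+O(x_b))\,\p/\p x_b$. They are $\sigma_b$-invariant and have simple poles. Since $\iota'$ sends an element of $U$ to its odd parts, (\ref{vf}) says that
\[
[v_b\varphi+\varphi^+]_b=0\qquad\text{for all $\varphi\in U$ and all $b$}.
\]
The even parts of $\varphi$ and $\varphi^+$ are regular, and hence so is the even part of $v_b\varphi+\varphi^+$. Thus Lemma \ref{Lglob} applies, and the $v_b$ are the expansions of a rational vector field $v$.

Define $dx$ by $dx(v)=1$. This rational one-form has simple zeros at the $p_b$ and no other zeros. The rational function $v\varphi+\varphi^+$ has no poles, so it is constant. This proves (\ref{subst}).

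\emph{Step 3: the Givental matrix.} Replace each $\zeta_a$ by the coordinate for which $dx=\zeta_ad\zeta_a$, with the same first derivative. The new coordinate is an odd series in the old one, so $(\mathrm H_\infty)$ still holds. Step 1, and with it $(*)$, therefore applies to the new coordinates.

By the sufficiency part, $V^\zeta=V^{R'}$ with $R'=R^{dx}$. Put $A'=R'^{-1}$. By (\ref{subst}), the variables ${\bf q}'$ are related to the same variables ${\bf T}$ by (\ref{GT}), with $A'$ in place of $A$. Formula (\ref{iotaR}) gives
\[
M:=\iota'\iota^{-1}=A'(-D^{-1})\,A(-D^{-1})^{-1}.
\]
Suppose that $R\ne R'$. Then $M=1+M_jD^{-j}+\cdots$ for some $j\ge1$ and a matrix $M_j\ne0$.

Apply $(*)$ to $X=\sum_aL^a_0[V^R,s]$. Now $\mathrm{ad}\,X_2=\iota^{-1}E\iota$, where $Ee^a_m=(m+\frac12)e^a_m$. Therefore
\[
MEM^{-1}=E+jM_jD^{-j}+\cdots
\]
is a collection of vector fields. Its component of weight $-2j$ gives
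\[
jM_jD^{-j}=-\Bigl(c^a_j\,x_a^{j+1}\frac{\p}{\p x_a}\Bigr)_{a=1}^N .
\]
The left side commutes with $D$. The right side does so only if all $c^a_j$ vanish. Hence $M_j=0$, a contradiction.

So $R=R^{dx}$. Then ${\bf q}={\bf q}'$ and $V^R=V^\zeta$, and (\ref{GT}) becomes (\ref{rel}). The theorem is proved. \qed

\subsection{Hodge integrals and other examples}

Put $\Lambda(u)=\sum_i\lambda_iu^i$. A semisimple CohFT of rank one has the form \cite{Tel}
\begin{equation}\label{rk1}
\Omega_{g,n}=\theta^{2g-2+n}\exp\Bigl(\sum_{k\ge1}a_k\kappa_k\Bigr)\exp\Bigl(\sum_{k\ge1}b_k\,\mathrm{ch}_{2k-1}\Bigr).
\end{equation}
Here $\log R=\sum_k\frac{B_{2k}}{(2k)!}\,b_k\psi^{2k-1}$, and the $a_k$ affect only the shift $s$.

\begin{corollary}\label{C1}
The theory (\ref{rk1}) is KP integrable if and only if its last factor equals $\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$ with $u_1u_2+u_1u_3+u_2u_3=0$.
\end{corollary}

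\begin{proof}
A one-form with one simple zero has three poles, counted with multiplicity. A M\"obius transformation brings it to the form
\[
dx=\frac{z\,dz}{(1+\alpha z)(1+\beta z)} .
\]
For this form the integral (\ref{intro2}) is evaluated in \cite[Section 2]{A20}:
\[
\log R^{dx}=\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\bigl(u_1^{2k-1}+u_2^{2k-1}+u_3^{2k-1}\bigr)\psi^{2k-1},
\]
where $(u_1,u_2,u_3)=(\alpha(\beta-\alpha),\,\beta(\alpha-\beta),\,-\alpha\beta)$. This is the Givental series of $\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$. The elementary symmetric functions of the $u_i$ are
\[
e_1=-(\alpha^2-\alpha\beta+\beta^2),\qquad e_2=0,\qquad e_3=\alpha^2\beta^2(\alpha-\beta)^2 .
\]
The homogeneous polynomials $e_1$ and $e_3$ vanish together only at the origin, so $(e_1,e_3)$ takes all values in $\C^2$. The corollary now follows from Theorem \ref{Main}.
\end{proof}

The Hodge tau-function of (\ref{old}), with Kazarian's substitution, is the case $\alpha=\beta=u$. For $N=1$, $p_1=0$ and $\zeta=z+O(z^2)$, the exponential and the substitution in (\ref{rel}) together give the action of an element of the Virasoro group on functions of the odd times \cite[Section 2]{A20}. The shift $s$ is a Heisenberg translation. Affine changes of $z$ and the change in Lemma \ref{LQ} are again Virasoro transformations. Thus in rank one a Heisenberg--Virasoro relation with $\tau_{KW}$ follows from KP integrability alone.

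\begin{corollary}
The class $\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$ is KP integrable if and only if
\[
(u_1u_2+u_1u_3+u_2u_3)(u_1+u_2)(u_1+u_3)(u_2+u_3)=0 .
\]
In particular, $\Lambda(u_1)\Lambda(u_2)$ is not KP integrable if $u_1u_2(u_1+u_2)\ne0$.
\end{corollary}

\begin{proof}
The series $R$ determines the odd power sums $P_k$ of the $u_i$. By Newton's identities, the displayed product equals $\frac1{15}(3P_5-5P_1^2P_3+2P_1^5)$. By Corollary \ref{C1}, it therefore vanishes for a KP integrable theory. Conversely, if the first factor vanishes, Corollary \ref{C1} applies directly. If, say, $u_1+u_2=0$, the class is $\Lambda(u_3)$, and the corollary applies to the triple $(0,0,u_3)$.
\end{proof}

In higher rank, the first coefficient of $R$ already gives obstructions.

\begin{corollary}
If $\Omega$ is KP integrable, then there are distinct $p_a\in\C$ and nonzero $c_a$ with
\[
R_1^{ab}=\frac{c_ac_b}{(p_a-p_b)^2},\qquad a\ne b .
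\]
In particular, $\Omega$ is not KP integrable if $R$ is a direct sum, or a tensor product of two matrices of size at least two.
\end{corollary}

\begin{proof}
Write $\xi^a_0=c_a/(z-p_a)$, so that $z-p_b=c_b\zeta_b+O(\zeta_b^2)$. The coefficient of $\zeta_b$ in (\ref{Rdx}) is $A_1^{ba}=-c_ac_b/(p_a-p_b)^2$, and $R_1=-A_1$. For a direct sum or a tensor product, $R_1$ has a vanishing off-diagonal entry.
\end{proof}

\section{Concluding remarks}\label{S3}

Theorem \ref{Main} shows that, for semisimple theories, rational spectral curves account for every KP tau-function of the form (\ref{intro1}). By Proposition \ref{Pstab}, the corresponding partition functions satisfy no constraints in $\fq$ other than the $N$ families of Virasoro constraints.

Three hypotheses limit the result. First, the substitution and the quadratic form do not depend on $\hbar$, as in \cite{Kaz,A14,A20,Kra}. Substitutions depending on $\hbar$ are not treated here.

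Second, the primary variables remain independent. Some condition of this kind is needed, since the zero substitution turns every partition function into a constant. We have not classified the KP integrable restrictions of $Z_\Omega$ on which the primary variables become dependent.

Third, the theory is semisimple. For theories obtained from Witten's $r$-spin classes, one may expect an analogous statement with multiple zeros of $dx$; the examples discussed in \cite{Kra} are of this kind. A proof along the present lines would require a version of Lemma \ref{Lstab} for the $r$-spin partition function, which we leave open.

\end{document}
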